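\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mfS}{{\mathfrak S}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Graded bounds for KL polynomials from patterns]{Graded bounds for
Kazhdan--Lusztig polynomials from patterns}
\author{Claude}
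\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Braden bounded the value $P_{x,w}(1)$ of a Kazhdan--Lusztig
polynomial from below using the polynomials of patterns. Their inequality
does not hold coefficient by coefficient. We prove a graded form of it for
every parabolic subgroup of every Coxeter group: each term $q^i$ of the lower
bound accounts for its own term $q^j$ of $P_{x,w}$, with $j-i$ in an explicit
range. For the pattern of $w$ itself, this range runs from zero to half the
length lost in passing to the pattern, and every value in it occurs. In
particular, the degree of $P_{1,w}$ and the tail sums of its coefficients
cannot increase on passing to a pattern. We also enclose $P_{x,w}$ between two
sums of pattern polynomials which agree at $q=1$. The proofs use hyperbolic
localization of Braden--MacPherson sheaves and the local hard Lefschetz theorem.
\end{abstract}

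\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials $P_{x,w}(q)$ of a Coxeter group $W$
\cite{KL1} have nonnegative coefficients \cite{EW}. For a Weyl group they
record the local intersection cohomology of the Schubert varieties $X_w$
\cite{KL2}. In symmetric groups much of their behavior is governed by
patterns. The model is the theorem of Lakshmibai and Sandhya \cite{LS}, by
which $X_w$ is smooth exactly when $w$ avoids $3412$ and $4231$.

Billey and Braden \cite{BB} attached a pattern map $\phi\colon W\to W'$ to each
parabolic subgroup $W'\subset W$, standard or not. For Weyl groups they proved
that
\begin{equation}\label{BB inequality}
P_{x,w}(1)\ \ge\ \sum_{y\in M}P_{y,w}(1)\,P'_{\phi(x),\phi(y)}(1).
\end{equation}
Here $P'$ is the Kazhdan--Lusztig polynomial of $W'$, and $M$ consists of the
elements of $[1,w]\cap W'x$ whose patterns are maximal.

This counts the terms of $P_{x,w}$ but says nothing about their degrees. Billey
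and Braden showed that \eqref{BB inequality} holds coefficient by coefficient
when $W'$ or $x^{-1}W'x$ is standard. For permutations, that covers patterns
which occupy consecutive values or consecutive positions. For other patterns
the coefficientwise statement is false: $45312$ contains $3412$, while
$P_{1,45312}=1+q^2$ and $P_{1,3412}=1+q$.

Our main result (Theorem \ref{main theorem}) locates the terms counted by
\eqref{BB inequality}, for any parabolic subgroup of any Coxeter group. A term
can move up in degree but never down, and there is an explicit limit on how far
it moves. Both \eqref{BB inequality} and its coefficientwise version are
special cases. To state a consequence, regard a polynomial in $\N[q]$ as a
multiset of monomials $q^i$, its \emph{terms}. Write $l$ and $l'$ for the length
functions of $W$ and $W'$. For $x,y$ in the same coset $W'x$, put
\begin{equation}\label{delta}
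\delta(x,y)=\tfrac12\Big(\big(l(y)-l(x)\big)-\big(l'(\phi(y))-l'(\phi(x))\big)\Big).
\end{equation}

\begin{thm}\label{monotonicity}
Let $W'$ be a parabolic subgroup of a Coxeter group $W$, and let $w\in W$.
\begin{enumerate}
\item[(a)] If $x\in W'w$, the terms of $P'_{\phi(x),\phi(w)}$ can be matched
with distinct terms of $P_{x,w}$ so that $q^i$ goes to some $q^j$ with
$i\le j\le i+\delta(x,w)$.
\item[(b)] For every $k$,
\[\sum_{j\ge k}[q^j]P_{1,w}\ \ge\ \sum_{j\ge k}[q^j]P'_{1,\phi(w)}.\]
In particular $\deg P_{1,w}\ge\deg P'_{1,\phi(w)}$, and
$P_{1,w}(q)\ge P'_{1,\phi(w)}(q)$ for all real $q\ge1$.
\end{enumerate}
\end{thm}

The range in (a) is optimal: every shift from $0$ to $\delta$ occurs in
symmetric groups. A second result (Theorem \ref{two-sided}) accounts for all the
terms of $P_{x,w}$. It gives a lower and an upper bound, both sums of
Kazhdan--Lusztig polynomials of $W'$, which are equal at $q=1$. One might hope
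for more, namely an exact positive expansion at some $q\neq 1$, or an extension
to all reflection subgroups. We show that both hopes fail in type $C_3$.

The proof compares the Braden--MacPherson sheaf of $w$, restricted to a coset,
with a sum of such sheaves for $W'$. There is a map of degree zero in one
direction, which prevents terms from moving down. Hyperbolic localization gives
a map in the other direction, whose degree limits how far they move up. Since
the composite is triangular, a single matching obeys both limits. The upper
bound in Theorem \ref{two-sided} comes instead from comparing invariant factors,
using Williamson's local hard Lefschetz theorem \cite{Wi1}.

What is new here is the control of degrees, and we claim no novelty for the
statements at $q=1$. For those, see also Dyer \cite{Dy2} and Williamson
\cite{Wi2}. Earlier graded results treat cases in which no shift occurs. For
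standard parabolic subgroups there is a positive graded expansion, due to
Grojnowski and Haiman \cite{GH} in the Kac--Moody case and to Xie and Zhou
\cite{XZ} in general. When $\delta(x,w)=0$ in a Weyl group, the polynomials in
Theorem \ref{monotonicity}(a) are equal, by the interval pattern theorems of Woo
and Yong \cite{WY} and Woo \cite{Wo}. Graded applications of \cite{BB}, such as
\cite{GG,BLZ}, rely on its coefficientwise case.

Several ideas in the proof are borrowed. Hyperbolic localization and its purity
come from Braden \cite{Br}. Our algebraic version rests on Gobet's filtrations
\cite{Go} for Dyer's twisted Bruhat orders \cite{Dy1}. The map of degree zero is
modeled on the comparison morphism for intersection homology of \cite{BBFGK}.

Section \ref{patterns} recalls the pattern map and interprets $\delta$. Section
\ref{main result} states the two theorems, derives Theorem \ref{monotonicity},
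and gives the examples and counterexamples. The proofs are in Section
\ref{sheaves}.

\section{Patterns}\label{patterns}

\subsection{The reflection representation}
Let $(W,S)$ be a Coxeter system with $S$ finite. We use the realization of
\cite{So,EW,Wi1}. This is a real vector space $V$, of least possible dimension,
with linearly independent vectors $\alpha_s\in V$ and linearly independent forms
$\alpha_s^\vee\in V^*$ such that
$\alpha_s^\vee(\alpha_{s'})=-2\cos(\pi/m_{ss'})$. It is reflection faithful
\cite[Proposition 2.1]{So}: if $z\in W$ is neither $1$ nor a reflection, then
$z-1$ has rank at least two on $V$.

Let $\Phi=\Pi\sqcup-\Pi$ be the set of roots, where $\Pi$ is the set of positive
roots. Distinct positive roots are not proportional. A root $\beta$ gives the
reflection $s_\beta(v)=v-\beta^\vee(v)\beta$. For $z\in W$ we have
$l(z)=|z\Pi\cap-\Pi|$, and for $\beta\in z\Pi$ we have $s_\beta z>z$ if and only
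if $\beta\in\Pi$.

Fix $\xi_0\in V^*$ positive on $\Pi$, and $\lambda\in V$ with
$\alpha_s^\vee(\lambda)>0$ for all $s$. For $\xi\in V^*$ and $\beta\in z\Pi$,
\begin{equation}\label{height}
\xi(s_\beta z\lambda)=\xi(z\lambda)-\beta^\vee(z\lambda)\,\xi(\beta),
\qquad \beta^\vee(z\lambda)>0 .
\end{equation}

\subsection{The pattern map}
A \emph{parabolic} subgroup is a conjugate $W'=gW_Ig^{-1}$ of a standard
parabolic subgroup $W_I$, where $I\subset S$. Choose $g$ shortest in $gW_I$.
Then $W'$ is a Coxeter group with generators $gIg^{-1}$, roots $\Phi'=g\Phi_I$
and positive roots $\Pi'=\Phi'\cap\Pi$. As in \cite{BB}, the \emph{pattern} of
$z\in W$ is the element $\phi(z)\in W'$ defined by
\begin{equation}\label{pattern map}
\phi(z)\Pi'=z\Pi\cap\Phi'.
\end{equation}
Explicitly, if $g^{-1}z=z_Iu$ with $z_I\in W_I$ and $u$ shortest in $W_Iu$, then
$\phi(z)=gz_Ig^{-1}$. If $W'\subset\mfS_n$ is the group of permutations of a set
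of values, then $\phi(z)$ records the relative order of those values in the
one-line notation for $z$.

The map $\phi$ is $W'$-equivariant, so it identifies each coset $W'x$ with $W'$.
Write $\le'$ for the Bruhat order of $W'$, transported to the coset in this way.
By \eqref{pattern map}, for $\beta\in\Phi'$ we have $s_\beta z>z$ if and only if
$s_\beta z>'z$. Hence $z\le'y$ implies $z\le y$, and also $\delta(z,y)\ge0$.

\subsection{The length lost by a pattern}
Call $\rho\in V^*$ a \emph{defining form} for $W'$ if $\Phi\cap\ker\rho=\Phi'$.
Such a form is $W'$-invariant. For example, let $\rho_I(\alpha_s)$ be $0$ for
$s\in I$ and $1$ for $s\notin I$; then $\rho_I\circ g^{-1}$ is a defining form.
Put
\[n_\rho(z)=\#\{\beta\in z\Pi\cap-\Pi\mid\rho(\beta)<0\}.\]

\begin{lem}\label{length lemma}
If $\rho$ is a defining form and $y\in W'z$, then
$\delta(z,y)=n_\rho(y)-n_\rho(z)$.
\end{lem}

\begin{proof}
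Let $\sigma(z)$ be the sum of $\sgn\rho(\beta)$ over $\beta\in z\Pi\cap-\Pi$.
By \eqref{pattern map}, exactly $l'(\phi(z))$ of these roots lie in $\ker\rho$.
Thus $2n_\rho(z)=l(z)-l'(\phi(z))-\sigma(z)$, and we must show that
$\sigma(rz)=\sigma(z)$ for every reflection $r\in W'$. The set $rz\Pi$ is
obtained from $z\Pi$ by negating the finite set $D=z\Pi\cap-rz\Pi$, so
\[\sigma(z)-\sigma(rz)=\sum_{\beta\in D}\sgn\rho(\beta).\]
This vanishes, because $\beta\mapsto-r\beta$ permutes $D$ and negates $\rho$.
\end{proof}

\section{The main result}\label{main result}

For $F\in\N[q]$, let $[F]_k^m=\sum_{k\le j\le m}[q^j]F$. We allow $m=\infty$, and
the sum is zero if $m<k$. Write $F\preceq G$ if $[F]_k^\infty\le[G]_k^\infty$
for all $k$. Equivalently, the terms of $F$ can be matched with distinct terms
of $G$ of equal or higher degree.

Fix a parabolic subgroup $W'$ and elements $x,w\in W$. Let $C=[1,w]\cap W'x$,
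which is a finite lower set of $(W'x,\le')$. Let $M$ be its set of maximal
elements for $\le'$. For $y\in M$ define
\[\nu(y)=\min_\rho\ \#\{\beta\in\Pi\mid y<s_\beta y\le w,\ \rho(\beta)<0\},\]
where $\rho$ runs over the defining forms for $W'$. Comparing $\rho$ with
$-\rho$ shows that $\nu(y)$ is at most half the number of reflections $r$ with
$y<ry\le w$.

\begin{thm}\label{main theorem}
Put $e(y)=\delta(x,y)+\nu(y)$. For all $0\le k\le m\le\infty$,
\begin{equation}\label{main inequality}
\big[P_{x,w}\big]_k^m\ \ge\ \sum_{y\in M}
\big[P_{y,w}\,P'_{\phi(x),\phi(y)}\big]_k^{\,m-e(y)}.
\end{equation}
Equivalently, the terms of the polynomials $P_{y,w}P'_{\phi(x),\phi(y)}$, for all
$y\in M$ together, can be matched with distinct terms of $P_{x,w}$ so that a
term $q^i$ belonging to $y$ goes to some $q^j$ with $i\le j\le i+e(y)$.
\end{thm}

The equivalence is Hall's marriage theorem. Indeed, a union of ranges
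$[i,i+e(y)]$ is a disjoint union of intervals, each range lying in one of them,
and \eqref{main inequality} applies to each interval.

Taking $k=0$ and $m=\infty$ gives \eqref{BB inequality}. The next theorem adds
the contributions of the elements of $C$ which are not maximal.

\begin{thm}\label{two-sided}
There are polynomials $c_y\in\N[q]$, $y\in C$, with $c_y=P_{y,w}$ for $y\in M$,
such that for every $z\in C$
\[\sum_{y\in C}c_y\,P'_{\phi(z),\phi(y)}\ \preceq\ P_{z,w}\ \preceq\
\sum_{y\in C}c_y(1)\,q^{\kappa(z,y)}P'_{\phi(z),\phi(y)},\]
where $\kappa(z,y)=\delta(z,y)+\lfloor(l(w)-l(y))/2\rfloor$. All three
polynomials take the same value at $q=1$.
\end{thm}

The numbers $c_y(1)$ are determined by the equality at $q=1$. The two halves of
Theorem \ref{two-sided} come from different matchings, and we do not prove that
one matching serves for both.

\begin{ex}
For $n\ge4$ consider the permutations
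\[x_n=1\ (n{-}1)\ (n{-}2)\cdots2\ n,\qquad
w_n=(n{-}1)\ n\ (n{-}2)\cdots3\ 1\ 2\]
in $\mfS_n$, where the dots stand for decreasing runs. Then
$l(w_n)-l(x_n)=2n-5$. The transversal singularity is a quadric cone of this
dimension, and $P_{x_n,w_n}=1+q^{n-3}$ (see \cite{BW}). For $4\le p\le n$, let
$W'$ permute the values $1,\dots,p-2,n-1,n$. Then $x_n\in W'w_n$, the patterns
are $x_p$ and $w_p$, and $\delta(x_n,w_n)=n-p$. So the constant term stays in
place, while $q^{p-3}$ moves up by exactly $\delta$.

Now take a direct product with $\mfS_3$, using the subgroup generated by $321$
and the pair $(123,321)$. This raises $\delta$ by one and changes neither
polynomial. Products of symmetric groups are standard parabolic subgroups of
symmetric groups. Hence for all $i\ge1$ and $0\le a\le d$ there is an example in
type $A$ with
\[\delta(x,w)=d,\qquad P'_{\phi(x),\phi(w)}=1+q^i,\qquad P_{x,w}=1+q^{i+a}.\]
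No value can be removed from the range in Theorem \ref{monotonicity}(a).
\end{ex}

\begin{ex}
The summand $\nu(y)$ cannot be omitted. Following \cite{BB}, take $w=4231$ and
$x=2143$, and let $W'$ be generated by the transpositions $(1\,3)$ and $(2\,4)$.
Then $M=\{4123,2341\}$. Each $y\in M$ contributes the polynomial $1$ and has
$\delta(x,y)=0$. The two roots leading up from $y$ in $[1,w]$ add up to a root
of $W'$, so $\nu(y)=1$. Since $P_{x,w}=1+q$, both ends of the range $[0,1]$ are
used. Theorem \ref{two-sided} reads $2\preceq1+q\preceq2q$.
\end{ex}

\subsection{Special cases and applications}

\noindent\textbf{(a)} Suppose that $x\in W'w$. Then $w\in M$ and $\nu(w)=0$.
Keeping only $y=w$ in Theorem \ref{main theorem} gives Theorem
\ref{monotonicity}(a). For part (b), choose $x\in W'w$ with $\phi(x)=1$. Every
coefficient of $P_{1,w}-P_{x,w}$ is nonnegative \cite{BM,Pl}, so
$P'_{1,\phi(w)}\preceq P_{x,w}\preceq P_{1,w}$.

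In particular, the permutations with $\deg P_{1,w}\le k$ form a class closed
under taking patterns. So do those with $[P_{1,w}]_k^\infty\le N$, for any $k$
and $N$.

\medskip
\noindent\textbf{(b)} Suppose that $W'=W_I$. The form $\rho_I$ gives $\nu=0$,
and Lemma \ref{length lemma} for $-\rho_I$ gives $\delta=0$. Suppose instead
that $x^{-1}W'x=W_I$. Then $\rho_I\circ x^{-1}$ is nonnegative on $z\Pi$ for all
$z\in W'x$, so again $\nu=\delta=0$. In both cases, taking $k=m$ in
\eqref{main inequality} gives the coefficientwise inequality of
\cite[Theorem 5]{BB}.

\medskip
\noindent\textbf{(c)} If $F\preceq G$, then $F(q)\le G(q)$ for $q\ge1$. If also
$F(1)=G(1)$, then $F(q)\ge G(q)$ for $0<q\le1$. So \eqref{BB inequality} extends
to every positive real $q$:
\[P_{x,w}(q)\ \ge\
\begin{cases}
\sum_{y\in M}P_{y,w}(q)\,P'_{\phi(x),\phi(y)}(q)&\text{if }q\ge1,\\[4pt]
\sum_{y\in M}P_{y,w}(1)\,q^{\kappa(x,y)}P'_{\phi(x),\phi(y)}(q)&\text{if }0<q\le1.
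\end{cases}\]

\subsection{Two stronger statements which fail}
There are unique $g_y\in\mathbb Z[q]$ such that
$P_{z,w}=\sum_{y\in C}g_yP'_{\phi(z),\phi(y)}$ for all $z\in C$, and
$g_y(1)=c_y(1)\ge0$. In view of (c), it is natural to ask whether $g_y(q)\ge0$
for all $q\ge1$. The answer is no.

Let $W$ be of type $C_3$, with simple roots $\epsilon_1-\epsilon_2$,
$\epsilon_2-\epsilon_3$, $2\epsilon_3$ and longest element $w_0$. Take
$w=w_0s_2$. Then $X_w$ is the preimage of the divisor
$\{F\mid F\cap E^\perp\ne0\}$ in the variety of isotropic planes in $\C^6$, where
$E$ is the standard isotropic plane. Choosing a line in $F\cap E^\perp$ resolves
this divisor by a $\PP^3$-bundle over $\PP^3$. The resolution is small, since
its only nontrivial fibers are lines, lying over the locus $F\subset E^\perp$ of
codimension three. Therefore $P_{z,w}$ is $1+q$, $1$ or $0$ according as
$\{z(1),z(2)\}$ contains none, one or both of $-1,-2$.

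Let $r$ and $r'$ be the reflections in $\epsilon_1-\epsilon_3$ and
$\epsilon_2+\epsilon_3$. They are the Coxeter generators of a parabolic subgroup
$W'\cong\mfS_3$. On the coset $W'$, the polynomial $P_{z,w}$ equals $1+q$ for
$z=1,r,r'$, equals $1$ for $z=rr',r'r$, and vanishes for $z=rr'r$. Hence
\[g_{rr'}=g_{r'r}=1,\qquad g_r=g_{r'}=q-1,\qquad g_1=1-q.\]
The only real $q$ at which all these are nonnegative is $q=1$. In particular,
the first $\preceq$ in Theorem \ref{two-sided} cannot be made an equality.

Formula \eqref{pattern map} also defines a pattern map for reflection subgroups
which are not parabolic, but then even \eqref{BB inequality} can fail. In type
$C_3$ take $w=w_0s_1$. Then $X_w$ is the preimage of a hyperplane in $\PP^5$, so
$P_{1,w}=1$. Let $W'\cong\mfS_4$ be the subgroup of type $D_3$. The only positive
root in $w\Pi$ is $\epsilon_1-\epsilon_2$, the middle simple root of $W'$. So
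$\phi(w)=4231$ and $P'_{1,\phi(w)}=1+q$.

\section{Sheaves on Bruhat graphs}\label{sheaves}

If $x\not\le w$, both sides of \eqref{main inequality} vanish, and Theorem
\ref{two-sided} depends only on the coset. Both theorems are trivial if $W'=W$.
So we assume that $x\le w$ and $W'\ne W$. Let $R=\Sym(V)$, graded with $V$ in
degree one. The graded rank of a free module is $\sum q^d$, where $d$ runs over
the degrees of a homogeneous basis.

\subsection{Braden--MacPherson sheaves}
Let $X$ be either $([1,w],\le)$ or $(C,\le')$. Join $z$ and $s_\beta z$ by an
edge with label $\pm\beta$ whenever both lie in $X$. The choice of $\pm\beta$
which lies in $z\Pi$ is the \emph{direction} of the edge at $z$. The directions
at the two ends are opposite, and the edge leads up from $z$ when its direction
at $z$ is positive. The map $\phi$ identifies the graph on $C$, with its labels,
with the Bruhat graph of a lower set in $W'$.

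A \emph{sheaf} $\cS$ on $X$ consists of a finitely generated graded free
$R$-module $\cS_z$ for each vertex $z$, and a map of degree zero
\[\cS_z\longrightarrow\cS_E:=\cS_{z'}/\beta\cS_{z'}\]
for each edge $E$ with label $\beta$ leading up from $z$ to $z'$. Thus the stalks
at both ends map to $\cS_E$. An element of a stalk \emph{vanishes on $E$} if its
image there is zero. Let $\cS_z^!\subset\cS_z$ consist of the elements vanishing
on all edges leading up from $z$.

A \emph{section} over $U\subset X$ is a family $(m_z)_{z\in U}$ whose two images
agree on each edge within $U$. Sections form a graded module $\Gamma(U,\cS)$. A
\emph{morphism} is a family of $R$-linear maps on stalks compatible with the maps
to the edges; it need not be homogeneous. A sheaf is \emph{flabby} if every
section over an upper set extends to $X$. It is \emph{generated} if every element
of every stalk is a value of a global section.

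The Braden--MacPherson sheaf \cite{BM} of $y\in X$ is built from the top down.
Its stalk at $y$ is $R$. Its stalk at any other $z$ is the graded projective
cover of the image of the sections over $\{z'\mid z'>z\}$ in $\bigoplus_E\cS_E$,
where $E$ runs over the edges leading up from $z$. By construction it is flabby
and generated, and it is supported on the elements less than or equal to $y$. We
write $\cB$ for the sheaf of $w$ on $[1,w]$, and $\cB'(y)$ for the sheaf of $y$
on $C$. Let $\cC$ be the restriction of $\cB$ to $C$. It is generated, but need
not be flabby.

We use three published results.

\begin{thm}\label{known}\hfill
\begin{enumerate}
\item[(a)] \cite{Fi} Let $R$ act on the right on the global sections of $\cB$ by
$(m_z)f=(z(f)m_z)$. Up to grading conventions, this gives the indecomposable
Soergel bimodule of $w$. In particular, it is a direct summand of
$R\otimes_{R^{s_1}}R\otimes\cdots\otimes_{R^{s_n}}R$ for a reduced word
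$w=s_1\cdots s_n$.
\item[(b)] \cite{EW} The graded rank of $\cB_z$ is $P_{z,w}$.
\item[(c)] \cite[Theorem 1.1]{Wi1} The module $\cB_z^!$ is free of the same rank
as $\cB_z$. After the specialization $R\to\R[t]$, $v\mapsto\xi_0(v)t$, the
inclusion $\cB_z^!\to\cB_z$ has invariant factors $t^{l(w)-l(z)-2j}$, where $q^j$
runs over the terms of $P_{z,w}$.
\end{enumerate}
\end{thm}

Part (c) is the local hard Lefschetz theorem. In \cite{Wi1} it is stated for the
module of global sections supported at $z$, which is $\cB_z^!$ multiplied by the
$l(z)$ labels of the edges leading down from $z$. It says that the specialized
cokernel of this module in $\cB_z$ is a sum of cyclic $\R[t]$-modules, each
centered at degree zero in the grading used there. Their lengths are therefore
$l(w)-2j$. Dividing by $t^{l(z)}$ gives (c).

The construction of these sheaves uses only the labels, and it commutes with
adjoining variables to $R$. The simple roots of $W'$ are linearly independent,
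and $\xi_0$ is positive on them. So (b) and (c) also hold for $\cB'(y)$, with
$P'$ and $l'$ in place of $P$ and $l$.

\begin{lem}\label{extension}\hfill
\begin{enumerate}
\item[(a)] Let $\cG$ be generated and $\cS$ flabby. A homogeneous morphism
$\cG\to\cS$ defined over an upper set extends to a morphism of the same degree
over $X$.
\item[(b)] A flabby, generated sheaf on $C$ is a direct sum of shifts of sheaves
$\cB'(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts we enlarge an upper set $U$ by a maximal element $z$ of its
complement.

For (a), extend each vector of a homogeneous basis of $\cG_z$ to a homogeneous
global section. Apply the morphism over $U$, and extend the result to a
homogeneous global section of $\cS$. Send the basis vector to the value of that
section at $z$.

For (b), suppose that $\cS$ is isomorphic over $U$ to a sum $\cQ$ of shifts of
sheaves $\cB'(y)$ with $y\in U$. As $\cS$ is flabby and generated, $\cS_z$ maps
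onto the module of which $\cQ_z$ is the projective cover. Hence
$\cS_z\cong\cQ_z\oplus N$, with $N$ free and contained in $\cS_z^!$. Add
$N\otimes_R\cB'(z)$ to $\cQ$.
\end{proof}

\subsection{Twisted orders}
Let $\xi\in V^*$ be nonzero on all labels of $[1,w]$. Orient each edge away from
the end at which its direction $\beta$ has $\xi(\beta)>0$. By \eqref{height}
there are no oriented cycles. Call $\Omega\subset[1,w]$ \emph{$\xi$-open} if no
oriented edge leaves it. The $\xi_0$-open sets are the upper sets.

The next statement is a form of Gobet's theorem on twisted filtrations
\cite{Go}, which extends results of Soergel \cite{So}. We include a proof, along
their lines, of the version we need.

\begin{prop}\label{twisted}
If $\Omega$ is $\xi$-open, then $\Gamma(\Omega,\cB)$ is free, and every section
of $\cB$ over $\Omega$ extends to $[1,w]$.
\end{prop}

\begin{proof}
Let $K$ be the fraction field of $R$. Consider graded bimodules $N$, finitely
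generated and free on the left, such that $K\otimes_RN=\bigoplus_{z\le w}N_K^z$
with $mf=z(f)m$ on $N_K^z$. Write $N^\Omega$ for the image of $N$ in
$\bigoplus_{z\in\Omega}N_K^z$. Call an ordering $z_1,z_2,\dots$ of a set
containing the support of $N$ \emph{admissible} if the head of each oriented edge
precedes its tail. The \emph{layers} of the ordering are the kernels of the maps
$N^{\{z_1,\dots,z_i\}}\to N^{\{z_1,\dots,z_{i-1}\}}$. The nonzero layers depend
only on the induced ordering of the support.

\smallskip
\emph{Step 1: if the layers are free for one admissible ordering, they are free
for all.} Two admissible orderings of a set are related by a sequence of
admissible orderings, each obtained from the last by exchanging consecutive
elements $z,z'$ not joined by an edge. Before such an exchange, the two layers
combine to a bimodule $L\subset N_K^z\oplus N_K^{z'}$ which is free on the left.
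For $v\in V$, the operator $m\mapsto mv-z(v)m$ on $L$ equals
$(z'v-zv)\pr_{z'}$. By reflection faithfulness, the vectors $z'v-zv$ include two
coprime elements of $R$. Since $L$ is free, $\pr_{z'}$ preserves $L$. Thus $L$ is
the direct sum of its two layers, and the exchange does not alter them.

\smallskip
\emph{Step 2: the layers of
$R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_i}}R$ are free.} We use induction on $i$,
the case $i=0$ being clear. Let $N$ be the bimodule for $i-1$, and put $s=s_i$
and $N'=N\otimes_{R^s}R$. Both are supported on $[1,s_1\cdots s_i]$, which is a
union of pairs $\{z,zs\}$.

Choose $\lambda_s\in V$ on which $\alpha_s^\vee$ vanishes and the other simple
coroots are positive. As in \eqref{height}, the function
$z\mapsto\xi(z\lambda_s)$ is constant on each pair and strictly decreases along
every oriented edge between different pairs. So there is an admissible ordering
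in which the two elements of each pair are consecutive.

Since $R$ is free over $R^s$, we have $(N')^\Omega=N^\Omega\otimes_{R^s}R$
whenever $\Omega s=\Omega$. So if $L$ is the combined layer of $N$ at $\{z,zs\}$,
then that of $N'$ is $L\otimes_{R^s}R$. By induction $L$ is free on the left, and
$R^s$ acts on its right through $z$. Hence $L\otimes_{R^s}R$ is a direct sum of
shifts of
\[\{(f,f')\in R\oplus R\mid f\equiv f'\bmod z\alpha_s\},\]
with the two coordinates placed at $z$ and $zs$. The layers of this module are
free in either order. Now apply Step 1.

\smallskip
\emph{Step 3.} Let $N$ be the bimodule of global sections of $\cB$. By Theorem
\ref{known}(a) and Step 2, its layers are summands of graded free modules, and
so are free. The set $\Omega$ is an initial segment of an admissible ordering, so
$N^\Omega\subset\Gamma(\Omega,\cB)$ is free.

Localize at a prime $\pp$ of height one. Only the edges with label in $\pp$
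impose conditions, and these edges are pairwise disjoint. Since $\cB$ is
generated, both ends of each edge $E$ map onto $\cB_E$. So after localization
every section over $\Omega$ extends, that is,
$N^\Omega_\pp=\Gamma(\Omega,\cB)_\pp$. A free module is the intersection of these
localizations, and $\Gamma(\Omega,\cB)$ is torsion free. Therefore
$N^\Omega=\Gamma(\Omega,\cB)$.
\end{proof}

\subsection{Hyperbolic localization}
Let $\rho$ be a defining form, and let $z\in C$. Call an edge of $[1,w]$
\emph{negative at $z$} if its direction $\beta$ at $z$ has $\rho(\beta)<0$. Define
\[\cF_z=\{m\in\cB_z\mid m\text{ vanishes on every edge negative at }z\}.\]
Let $\eta_z$ be the product of the directions of all these edges. Let $\pi_z$ be
the product over those which lead down, so that $\deg\pi_z=n_\rho(z)$. Vanishing
on a downward edge means being divisible by its label. Thus
\begin{equation}\label{squeeze}
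\eta_z\cB_z\subset\cF_z\subset\pi_z\cB_z .
\end{equation}

\begin{prop}\label{purity}
The modules $\cF_z$ form a flabby, generated sheaf $\cF$ on $C$. The inclusion
$\cF\to\cC$ is a morphism, and it is injective on the edge modules.
\end{prop}

\begin{proof}
The function $h(z)=\rho(z\lambda)$ is constant on cosets of $W'$. Let
\[\Omega_0=\{z\le w\mid h(z)>h(x)\}.\]
By \eqref{height}, the edges joining $z\in C$ to $\Omega_0$ are exactly those
negative at $z$. So for $U\subset C$, a section of $\cC$ over $U$ with values in
the modules $\cF_z$ is the same thing as a section of $\cB$ over $\Omega_0\cup U$
which is zero on $\Omega_0$.

Take $\xi=-\rho+\varepsilon\xi_1$, where $\varepsilon>0$ is small. Here
$\xi_1=\xi_0$ if $U$ is an upper set of $C$, and $\xi_1=-\xi_0\circ z^{-1}$ if
$U=\{z\}$. An oriented edge either increases $h$ or stays in one coset, and in
the second case it is oriented by $\xi_1$. So in both cases $\Omega_0$ and
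$\Omega_0\cup U$ are $\xi$-open. By Proposition \ref{twisted}, a section over $U$
with values in $\cF$ extends to a global section of $\cB$ which is zero on
$\Omega_0$. Its restriction to $C$ again has values in $\cF$.

For $U=\{z\}$, we also see that $\cF_z$ is the kernel of the surjection of free
modules $\Gamma(\Omega_0\cup\{z\},\cB)\to\Gamma(\Omega_0,\cB)$. Hence $\cF_z$ is
free.

Now let $E$ be an edge in $C$ with label $\beta$, leading up from $z$ to $z'$.
Multiplication by $\beta$ is injective on the module of each edge negative at
$z'$, so $\cF_{z'}\cap\beta\cB_{z'}=\beta\cF_{z'}$. Thus
$\cF_{z'}/\beta\cF_{z'}$ embeds in $\cB_E$. It contains the image of $\cF_z$,
since every element of $\cF_z$ extends to a section with values in $\cF$. So
$\cF$ is a sheaf, and the two extension statements above say that it is flabby
and generated.
\end{proof}

\subsection{Evaluation at a defining form}
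Fix a defining form $\rho$. View $R$ as the ring of polynomial functions on
$V^*$, and let $\mm$ be the maximal ideal of the point $\rho$. For a map $f$ of
free modules, write $f(\rho)$ for its reduction modulo $\mm$. No root outside
$\Phi'$ lies in $\mm$. So by \eqref{squeeze} and Proposition \ref{purity}, the
localization $\cC_\mm=\cF_\mm$ is flabby.

Put $R^0=\Sym(\ker\rho)$ and choose $\tau\in V$ with $\rho(\tau)=1$. Then
$R=R^0[\tau]$, and $\mm$ is generated by $\ker\rho$ and $\tau-1$. The labels of
$C$ lie in $\ker\rho$, so $\cB'(y)$ is obtained by extension of scalars from the
corresponding sheaf over $R^0$. The projective cover property over $R^0$ gives
\begin{equation}\label{minimal}
\cB'(y)^!_z\subset\mm\,\cB'(y)_z\qquad\text{for }z\ne y.
\end{equation}

\begin{lem}\label{Nakayama}
Let $z\in C$, and let $\cQ$ be a direct sum of shifts of sheaves $\cB'(y)$ with
$y\ne z$. Let $\cG$ be a sheaf on $C$ with $\cG_\mm$ flabby, and let
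$f\colon\cG\to\cQ$ be a morphism defined over $\{z'\mid z'\ge'z\}$. If
$f_{z'}(\rho)$ is bijective for all $z'>'z$, then $f_z(\rho)$ is surjective.
\end{lem}

\begin{proof}
Localize at $\mm$, so that $f$ becomes an isomorphism over
$U=\{z'\mid z'>'z\}$. Given $m\in\cQ_z$, extend it to a global section. Its
restriction to $U$ is the image of a section $\sigma$ of $\cG_\mm$, which extends
to $z$. Then $m-f_z(\sigma_z)$ vanishes on all edges leading up from $z$. By
\eqref{minimal}, it is zero modulo $\mm$.
\end{proof}

\begin{lem}\label{triangular}
Let $\cQ=\bigoplus_{y\in M}\cQ^y$, where $\cQ^y$ is a direct sum of shifts of
$\cB'(y)$. Let $f$ be an endomorphism of $\cQ$ such that $f_y(\rho)$ is a nonzero
scalar for each $y\in M$. Then $\cQ_x$ has a basis, made of homogeneous elements
of the summands $\cQ^y_x$, in which $f_x(\rho)$ is triangular with nonzero
diagonal.
\end{lem}

\begin{proof}
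Write $\cQ=R\otimes_{R^0}\cQ^0$. The algebra $A$ of all endomorphisms of $\cQ^0$
is graded, and it acts on the graded vector spaces
\[\overline\cQ_z=\cQ^0_z/(\ker\rho)\cQ^0_z=\cQ_z/\mm\cQ_z.\]
Let $J\subset A$ be the graded ideal of elements acting as zero on
$\overline\cQ_y$ for all $y\in M$. By Lemma \ref{Nakayama} and downward
induction, each element of $1+J$ acts invertibly on every $\overline\cQ_z$. So
the image of $J$ lies in the radical of the finite-dimensional algebra through
which $A$ acts on $\overline\cQ_x$. Hence $J^n\overline\cQ_x=0$ for large $n$.

The subspaces $J^n\overline\cQ_x$ are graded and are stable under the projections
onto the summands. Choose a basis of $\overline\cQ_x$ compatible with this
filtration, with the grading, and with the summands. Lift it to a basis of
$\cQ_x^0$ of the required kind.

Setting $\tau=1$ turns $f$ into an element of $A$ which acts on each
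$\overline\cQ_z$ as $f_z(\rho)$. Modulo $J$, this element is multiplication by the
scalar $f_y(\rho)$ on the summand indexed by $y$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main theorem}}
Let $\cQ^y=\cB_y\otimes_R\cB'(y)$ and $\cQ=\bigoplus_{y\in M}\cQ^y$. The graded
rank of $\cQ^y_x$ is $P_{y,w}P'_{\phi(x),\phi(y)}$. The set $M$ is an upper set of
$C$ containing no edges, and $\cQ_y=\cB_y=\cC_y$ for $y\in M$. By Lemma
\ref{extension}(a), the identity over $M$ extends to a morphism
\[p\colon\cC\to\cQ\]
of degree zero.

For each $y\in M$, choose a defining form $\rho_y$ attaining the minimum in
$\nu(y)$. Let $\cF^y$, $\eta^y_z$ and $\pi^y_z$ be the sheaf and the polynomials
attached to $\rho_y$. By \eqref{squeeze}, multiplication by $\eta^y_y$ maps
$\cQ^y_y=\cB_y$ to $\cF^y_y$. The sheaf $\cQ^y$ vanishes on the rest of $M$. By
Lemma \ref{extension}(a) and Proposition \ref{purity}, we obtain a morphism
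\[\iota^y\colon\cQ^y\to\cF^y\subset\cC\]
of degree $\deg\eta^y_y=n_{\rho_y}(y)+\nu(y)$. Let $\iota\colon\cQ\to\cC$ be the
sum of the $\iota^y$.

At $y\in M$, the endomorphism $f=p\iota$ is multiplication by $\eta^y_y$. This is
a product of roots outside $\Phi'$, so it is nonzero at $\rho$. Choose a basis
$(u_a)$ of $\cQ_x$ as in Lemma \ref{triangular}. Then every principal minor of
$f_x$ is nonzero. Say that $u_a$ has degree $i_a$ and belongs to the summand
$y_a$. Choose also a homogeneous basis $(v_b)$ of $\cB_x$, with degrees $j_b$.

The coefficient of $u_a$ in $p_x(v_b)$ is homogeneous of degree $j_b-i_a$. So it
vanishes unless
\begin{equation}\label{lower}
j_b\ge i_a .
\end{equation}
Write $y=y_a$. The coefficient of $v_b$ in $\iota_x(u_a)$ is homogeneous of degree
$i_a+n_{\rho_y}(y)+\nu(y)-j_b$. By \eqref{squeeze} it is divisible by $\pi^y_x$,
which has degree $n_{\rho_y}(x)$. So by Lemma \ref{length lemma} it vanishes
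unless
\begin{equation}\label{upper}
j_b\le i_a+\delta(x,y_a)+\nu(y_a)=i_a+e(y_a).
\end{equation}

Let $T$ be the set of $a$ with $k\le i_a\le m-e(y_a)$. Its cardinality is the
right side of \eqref{main inequality}. By \eqref{lower} and \eqref{upper}, the
$T\times T$ submatrix of $f_x=p_x\iota_x$ factors through the span of the $v_b$
with $k\le j_b\le m$. This submatrix is nonsingular, and the span has rank
$[P_{x,w}]_k^m$. Hence $[P_{x,w}]_k^m\ge|T|$. \qed

\subsection{Proof of Theorem \ref{two-sided}}
For the lower bound, we construct a direct sum $\cQ$ of shifts of sheaves
$\cB'(y)$, and a morphism $p\colon\cC\to\cQ$ of degree zero, such that every
$p_z(\rho)$ is bijective.

Suppose that this has been done over an upper set $U$, using only $y\in U$. Let
$z$ be maximal in $C\setminus U$, and extend $p$ to $z$ by Lemma
\ref{extension}(a). By Lemma \ref{Nakayama}, $p_z(\rho)$ is surjective. Choose a
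homogeneous basis of $\cB_z$. Some subset of it spans a module $N$ such that
$p_z$, together with the coordinate projection onto $N$, gives a map
$\cB_z\to\cQ_z\oplus N$ which is bijective at $\rho$. Add $N\otimes_R\cB'(z)$ to
$\cQ$; this summand vanishes over $U$. Let $c_z$ be the graded rank of $N$. If
$z\in M$, then $\cQ_z$ was zero, so $N=\cB_z$ and $c_z=P_{z,w}$.

At the end, $\cQ_z$ has graded rank $\sum_yc_yP'_{\phi(z),\phi(y)}$. The square
matrix $p_z$ has nonzero determinant, so there is a bijection between the two
homogeneous bases along which all its entries are nonzero. By \eqref{lower},
this bijection proves the first inequality. It also proves the equality at $q=1$.

For the upper bound we use $\cF$. By Proposition \ref{purity} and Lemma
\ref{extension}(b), it is a direct sum of shifts of sheaves $\cB'(y)$. By
\eqref{squeeze}, $\cF_z$ has rank $P_{z,w}(1)$. The matrix
$(P'_{\phi(z),\phi(y)}(1))$ is unitriangular, so $\cB'(y)$ occurs exactly
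$c_y(1)$ times.

For $z\in C$ we have a chain of free modules of the same rank,
\[\pi_z\cB_z^!\ \subset\ \cF_z^!\ \subset\ \cF_z\ \subset\ \pi_z\cB_z .\]
The first inclusion holds because an element of $\pi_z\cB^!_z$ vanishes on every
upward edge of $[1,w]$ and on every negative downward edge at $z$, and because
the edge modules of $\cF$ embed in those of $\cB$.

Specialize the chain to $\R[t]$ as in Theorem \ref{known}(c). The composite has
invariant factors
\[t^{\,l(w)-l(z)-2j},\qquad q^j\text{ a term of }P_{z,w}.\]
In particular it is nonsingular, so all three maps remain injective. Applying
Theorem \ref{known}(c) to $W'$, we find that the middle map has invariant factors
\[t^{\,l'(\phi(y))-l'(\phi(z))-2i},\qquad q^i\text{ a term of }
c_y(1)P'_{\phi(z),\phi(y)},\quad y\in C.\]

The cokernel of the middle map is a quotient of a submodule of the cokernel of
the composite. For a finite-dimensional graded $\R[t]$-module $H$ and $n\ge1$,
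the number of invariant factors divisible by $t^n$ is
\[\dim\big(t^{n-1}H/t^nH\big)=\dim\big(t^{n-1}H\cap\ker t\big).\]
The first expression cannot increase on passing to a quotient, and the second
cannot increase on passing to a submodule. Our two lists of invariant factors
have the same length, so they can be matched bijectively with
\[l'(\phi(y))-l'(\phi(z))-2i\ \le\ l(w)-l(z)-2j.\]
This says that $j\le i+\delta(z,y)+\frac12(l(w)-l(y))$. As $j-i-\delta(z,y)$ is an
integer, $j\le i+\kappa(z,y)$, which is the second inequality. \qed

\end{document}
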